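# Affine Minkowski valuations without translation invariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Henkel and Wannerer proved that a non-trivial continuous, translation-invariant, SL(n)-equivariant Minkowski valuation with values in an irreducible representation $W$ exists only for $W=\mathbb R,\ \mathbb R^n,\ (\mathbb R^n)^*$. We remove translation invariance and determine exactly which $W$ occur, both on all convex bodies and on bodies containing the origin in the interior. This answers their question on highest weights. We also classify the continuous equivariant tensor valuations of every symmetry type on the latter class.

## 1. Results

Let $V=\mathbb R^n$ with $n\ge3$. Let $\mathcal K^n$ be the space of convex bodies in $V$, and $\mathcal K^n_0$ the subspace of bodies with the origin in the interior. Let $\omega_k$ be the highest weight of $\Lambda^kV$. Write $W_\lambda$ for the irreducible representation of $\mathrm{SL}(n)=\mathrm{SL}(n,\mathbb R)$ with highest weight
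$$\lambda=\sum a_k\omega_k=(\lambda_1,\dots,\lambda_n)\bmod(1,\dots,1),\qquad a_k=\lambda_k-\lambda_{k+1}.$$
The letters $p,q$ denote non-negative integers.

An *affine Minkowski valuation* is a continuous $\mathrm{SL}(n)$-equivariant map $\Phi$ from $\mathcal K^n$ or $\mathcal K_0^n$ to the space $\mathcal K(W_\lambda)$ of convex bodies in $W_\lambda$, such that $\Phi(K\cup L)+\Phi(K\cap L)=\Phi K+\Phi L$ whenever $K\cup L$ is convex. It is *non-trivial* if some $\Phi K\neq\{0\}$. It is *point-valued* if every $\Phi K$ is a point.

### Previous results

For the targets $V$ and $V^*$ there are classifications by Ludwig [L1, L2] and Haberl [H]. For general targets, Henkel and Wannerer [HW] proved two results.

* A non-trivial **translation-invariant** affine Minkowski valuation on $\mathcal K^n$ exists only for $\lambda\in\{0,\omega_1,\omega_{n-1}\}$. This is their main theorem.
* On $\mathcal K_0^n$ there are non-trivial examples for $\lambda=p\omega_1+q\omega_{n-1}$.

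They ask whether the last condition is necessary [HW, §10]. I know of no earlier necessary condition on $\lambda$ without translation invariance.

In the point-valued case, Haberl and Parapatits [HP] classified the measurable equivariant valuations with values in *symmetric* tensors, on polytopes in $\mathcal K_0^n$. For classes of polytopes that include lower-dimensional ones, Li and Ma [LM] treat tensors of order at most $n$, and Zeng and Cheng [ZC] treat symmetric tensors.

### New results

**Theorem A.** *A non-trivial affine Minkowski valuation $\mathcal K^n\to\mathcal K(W_\lambda)$ exists if and only if $\lambda=p\omega_1$ or $\lambda=p\omega_1+\omega_{n-1}$.*

The main theorem of [HW] follows in a few lines (§6).

**Theorem B.** *Consider affine Minkowski valuations $\mathcal K_0^n\to\mathcal K(W_\lambda)$.*

1. *One that is not point-valued exists if and only if $\lambda=p\omega_1+q\omega_{n-1}$.*
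2. *A non-trivial one exists if and only if $\lambda=p\omega_1+q\omega_{n-1}$, or $\lambda=p\omega_1+2\omega_k+q\omega_{n-1}$ with $2\le k\le n-2$.*

So the question of [HW] has a negative answer for every $n\geq4$, and a positive answer once point-valued maps are excluded.

Call $K$ *regular* if its support function $h$ is smooth and $D^2h(u)$ is positive definite on $u^\perp$ for all $u\in S^{n-1}$. For regular $K$ and $1\le k\le n-1$, let $Z_{p,k,q}(K)$ be the component of
$$\int_{S^{n-1}}(\nabla h)^{p}\otimes\Lambda^k(D^2h)\otimes u^{q}\;h^{k-n-q}\,du\ \in\ \mathrm{Sym}^pV\otimes(\Lambda^kV)^{\otimes2}\otimes\mathrm{Sym}^qV^* \tag{1.1}$$
in the summand $W_{p\omega_1+2\omega_k+q\omega_{n-1}}$. It extends continuously to $\mathcal K_0^n$. Write $K^*$ for the polar body.

**Theorem C.** *A basis of the space of continuous equivariant valuations $\mathcal K_0^n\to W_\lambda$ is formed by those of*
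$$1,\qquad \int_Kx^p\,dx,\qquad\int_{K^*}\xi^q\,d\xi,\qquad Z_{p,k,q}\quad(1\le k\le n-1)$$
*whose target is $W_\lambda$.*

For continuous valuations, this extends [HP] to all finite-dimensional representations. Theorems A and B determine the possible targets; they do not describe all Minkowski valuations with a given target.

The proofs attach an Euler–Lagrange distribution to every continuous valuation. This rests on the density of polynomial valuations among continuous ones (Lemma 1), which was left open in [A1, Remark 0.4]. Smoothing by the affine group is used as in [A2, Kn]. Lemma 3 is in the spirit of the computations with Rumin's complex in [ABS]. The observation that bounded unipotent orbits are fixed points is used as in [HW].

## 2. The variation of a continuous valuation

In this section $n\geq2$. Let $B$ be the unit ball. Let $CV$ be the space of continuous real valuations on $\mathcal K^n$, with the seminorms $\|\mu\|_R=\sup_{K\subset RB}|\mu(K)|$. Put $P=\mathbb R^n\times S^{n-1}$.

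A valuation is *smooth* if $\mu(K)=\int_{\mathrm{nc}(K)}\omega$, where $\mathrm{nc}(K)$ is the normal cycle and $\omega$ is a smooth $(n-1)$-form on $P$. (Volume integrals are included, by Stokes' theorem.) It is *polynomial of degree $\le d$* if every $y\mapsto\mu(K+y)$ is such a polynomial. Functions on the sphere are extended 1-homogeneously.

### 2.1 Quoted facts

**(F1)** [KP] If $\mu\in CV$ is polynomial of degree $\le d$, then $\mu(K+t_1L_1+t_2L_2)$ is a polynomial in $t_1,t_2\ge0$ of degree $\le n+d$.

**(F2)** [A1, Lemma 1.8; A2] Every polynomial $\mu\in CV$ is a limit in $CV$ of smooth valuations.

**(F3)** (Groemer; see [S, §6.2].) If $\mu\in CV$ and $\sum c_i1_{K_i}=0$, then $\sum c_i\mu(K_i)=0$.

**(F4)** [R, BB] For smooth $\mu$ one can choose $\omega$ with $d\omega=\vartheta\wedge\tau$, where $\vartheta=\sum u_i\,dx_i$ and $\tau$ is primitive on $\ker\vartheta$. A primitive form of middle degree is determined by its restrictions to Lagrangian subspaces.

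By Cartan's formula, for a regular body with support function $h$ and for smooth $f$,
$$\frac d{dt}\Big|_0\mu(h+tf)=\int_{\mathrm{nc}(K)}f\tau=\int_{S^{n-1}}f(u)\,T_\mu\big(\nabla h(u),u;D^2h(u)\big)\,du. \tag{2.1}$$
Here $T_\mu(x,u;\cdot)$ is a linear combination of the minors, of all orders including $0$, of a symmetric form on $u^\perp$. These combinations form a vector bundle $\mathcal M$ over $P$.

By (F4), $\mathcal M$ is isomorphic to the bundle of forms $\vartheta\wedge\tau$ with $\tau$ primitive, and $T_\mu$ corresponds to $d\omega$. So orientation-preserving affine maps act on sections of $\mathcal M$, and $T_{\mu\circ g}=g^*T_\mu$.

### 2.2 Polynomial approximation

For $\psi\in C_c^\infty(\mathbb R^n)$ put $\mu^\psi(K)=\int\mu(K+y)\psi(y)\,dy$.

**Lemma 1.** *(a) Polynomial valuations, and hence smooth valuations, are dense in $CV$.*

*(b) Let $\mu\in CV$. Suppose that $RB$ contains $\operatorname{supp}\psi$ and all bodies $K_t=K+t_1L_1+t_2L_2$, $t\in[0,1]^2$. Then $t\mapsto\mu^\psi(K_t)$ is $C^2$ on $[0,1]^2$, with $C^2$-norm at most $C(n,R)\|\psi\|_{C^5}\|\mu\|_{2R+1}$.*

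*Proof.* With $\mu(\emptyset)=0$, set
$$\tilde\mu(L)=\int_{2R}^{2R+1}\mu(L\cap rB)\,dr.$$
This is a valuation bounded by $\|\mu\|_{2R+1}$. It is continuous by dominated convergence, because the integrand is continuous at $L$ unless $r=\operatorname{dist}(0,L)$. If $L\subset RB$, then $\tilde\mu(L+y)$ equals $\mu(L+y)$ for $|y|\le R$ and vanishes for $|y|>3R+1$.

For a polynomial $g$, put $\tilde\mu^g(L)=\int\tilde\mu(L+y)g(y)\,dy$. This is a continuous valuation. A change of variables shows that it is polynomial of degree $\le\deg g$. For $L\subset RB$,
$$|\mu^\psi(L)-\tilde\mu^g(L)|\le C\|\mu\|_{2R+1}\sup_{(3R+1)B}|\psi-g|.$$
Let $\psi$ run through an approximate identity. Weierstrass' theorem and (F2) then give (a).

For (b), Jackson's theorem gives polynomials $g_j$ of degree $\le2^j$ with $|\psi-g_j|\le C2^{-5j}\|\psi\|_{C^5}$ on $(3R+1)B$. By (F1), $t\mapsto\tilde\mu^{g_{j+1}-g_j}(K_t)$ is a polynomial of degree $\le n+2^{j+1}$. By Markov's inequality its $C^2$-norm is at most $C2^{4j}2^{-5j}\|\psi\|_{C^5}\|\mu\|_{2R+1}$. The term $\tilde\mu^{g_0}(K_t)$ is bounded in the same way. Now sum over $j$. ∎

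### 2.3 The distribution $T_\mu$

For a section $T$ of $\mathcal M$ and a regular body $K$, put
$$\langle T,f\rangle_{K,\psi}=\iint\psi(y)f(u)\,T\big(\nabla h_K(u)+y,u;D^2h_K(u)\big)\,du\,dy.$$
The map $(y,u)\mapsto(\nabla h_K(u)+y,u)$ is a diffeomorphism of $P$, so this makes sense for distribution sections.

These pairings determine $T$ locally. Given $(x,u)$, every positive definite form on $u^\perp$ equals $D^2h_K(u)$ for some ellipsoid $K$ with $\nabla h_K(u)=x$. If $\langle x,u\rangle>0$, the ellipsoid can be centred at the origin. Choose finitely many such ellipsoids so that evaluation at their Hessians gives a basis of $\mathcal M_{(x,u)}^*$. By the Schwartz kernel theorem, $T$ is determined near $(x,u)$ by the pairings with these ellipsoids, with $\psi$ supported near $0$ and $f$ near $u$.

For smooth $\mu$ and $f=h_L-h_{L'}$, with $h_L,h_{L'}$ smooth, (2.1) gives
$$\langle T_\mu,f\rangle_{K,\psi}=\frac d{dt}\Big|_{0+}\big[\mu^\psi(K+tL)-\mu^\psi(K+tL')\big]. \tag{2.2}$$
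Let $\|f\|_*$ be the infimum of all $c$ for which such $L,L'$ exist in $cB$. Then $\|f\|_*\le C\|f\|_{C^2}$. By Lemma 1(b), the quantity (2.2) is at most $C\|\psi\|_{C^5}\|f\|_*\|\mu\|_{R}$ in absolute value, with $C,R$ depending on $K$ and $\operatorname{supp}\psi$.

By Lemma 1(a) and the kernel theorem, $\mu\mapsto T_\mu$ therefore extends to a continuous equivariant linear map from $CV$ to distribution sections of $\mathcal M$. Formula (2.2) remains true.

Now let $\mu$ be a continuous valuation on $\mathcal K_0^n$. The operation $h\mapsto\max(h,\varepsilon)$ on functions on the sphere preserves maxima and minima. Hence
$$\mu_\varepsilon(K)=\mu(\operatorname{conv}(K\cup\varepsilon B))$$
belongs to $CV$. It agrees with $\mu$ on bodies containing $\varepsilon B$. In particular, (F3) holds for $\mu$. By local determination, on any relatively compact open subset of $\{\langle x,u\rangle>0\}$ the distribution $T_{\mu_\varepsilon}$ is independent of small $\varepsilon$. This defines $T_\mu$ on $\{\langle x,u\rangle>0\}$.

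From now on $\mathcal D=\mathcal D^n$ denotes $\mathcal K^n$ or $\mathcal K^n_0$. Correspondingly, $P_{\mathcal D}$ denotes $P$ or $\{\langle x,u\rangle>0\}$. In pairings we always require $K+y\in\mathcal D$ for $y\in\operatorname{supp}\psi$. The map $\mu\mapsto T_\mu$ is $\mathrm{GL}^+(n)$-equivariant, and it is continuous for locally uniform convergence on $\mathcal D$.

If $\pi:\mathbb R^n\to\mathbb R^k$ is a linear surjection, $k\ge2$, and $\alpha$ is a continuous valuation on $\mathcal D^k$, then (2.2) gives
$$\langle T_{\alpha\circ\pi},f\rangle_{K,\psi}=\langle T_\alpha,f\circ\pi^{\mathsf T}\rangle_{\pi K,\pi_*\psi}. \tag{2.3}$$

**Lemma 2.** *Let $K,L\in\mathcal D$. Suppose $\mathrm{nc}(K)-\mathrm{nc}(L)=\partial S$, where the current $S$ has compact support in an open subset of $P_{\mathcal D}$ on which $T_\mu=0$. Then $\mu(K)=\mu(L)$. In particular, $T_\mu=0$ implies that $\mu$ is constant.*

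*Proof.* Passing to $\mu_\varepsilon$, assume $\mu\in CV$. Take smooth $\mu_j\to\mu$. Let a bar denote averaging with a smooth probability density on the affine group, supported near the identity.

The group is transitive on $P$, so $\overline{T_{\mu_j}}\to\overline{T_\mu}$ locally in $C^\infty$. The limit vanishes near $\operatorname{supp}S$. Hence
$$\bar\mu(K)-\bar\mu(L)=\lim_j S\big(\overline{T_{\mu_j}}\big)=0.$$
Now shrink the support of the density.

For the last assertion, take $K,L$ regular, use the homotopy $\mathrm{nc}((1-t)K+tL)$, and conclude by density. ∎

### 2.4 Charts

On $\{\pm u_l>0\}$ put $\xi=u/|u_l|$. Use the coordinates $z=(\xi_a)_{a\ne l}$, $v=\langle x,\xi\rangle$ and $(x_a)_{a\ne l}$. A support function becomes a convex function $v(z)$ with $\partial_av=x_a$.

For $f\in C_c^\infty(\mathbb R^{n-1})$, we write (2.1) as $\int f\,T(z,v,\nabla v,D^2v)\,dz$. Here $T(z,v,x,r)$ is a combination of minors of the symmetric matrix $r$. Define $T^{ab}=T^{ba}$ by $d_rT=T^{ab}dr_{ab}$, summing over repeated indices $a,b,c$.

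For smooth $\mu$, the second variation at a regular body $K$ is
$$Q_K(f,g)=\int f\,\big(T_vg+T_{x_a}\partial_ag+T^{ab}\partial_a\partial_bg\big)\,dz.$$
It is symmetric, so $T_{x_a}$ equals the total divergence $\partial_bT^{ab}$ along every regular body. Therefore
$$Q_K(f,g)=\int\big(T_vfg-T^{ab}\,\partial_af\,\partial_bg\big)\,dz. \tag{2.4}$$
Every 2-jet with $r>0$ occurs for a regular body whose third derivatives vanish at the point in question. This gives the Helmholtz equations
$$T_{x_a}=D_bT^{ab},\qquad D_b=\partial_{z_b}+x_b\partial_v+r_{bc}\partial_{x_c}. \tag{2.5}$$
They are polynomial in $r$, so they hold for all $r$. By density they hold for every continuous valuation on $\mathcal D$.

Finally, Lemma 1(b) gives, for smooth $\mu$,
$$\Big|\int\psi(y)\,Q_{K+y}(f,g)\,dy\Big|\le C\|\mu\|_R\|f\|_*\|g\|_*, \tag{2.6}$$
where $C,R$ depend only on $K$ and $\psi$.

## 3. Valuations invariant under the unipotent group

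Let $N$ be the group of lower triangular unipotent matrices. A valuation has *weight* $\nu\in\mathbb R^n$ if $\mu\circ t=t^\nu\mu$ for all positive diagonal matrices $t$. It is then homogeneous of degree $\sum\nu_i$.

For a highest weight $\lambda$, a continuous valuation has *type* $\lambda$ if it is $N$-invariant and $\mu\circ t=t^\lambda\mu$ for positive diagonal $t$ of determinant one. We use the same terms for sections.

Let $\pi_k$ be the projection onto the first $k$ coordinates, and put
$$O=O^n=\{(x,u)\in P_{\mathcal D}:x_1\ne0,\ u_n\ne0\}.$$
Its four components are convex in the charts $\xi_n=\pm1$.

We use the following standard fact. Suppose a Lie group $H$ acts on a vector bundle over $X$, and $H\times\Sigma\to X$ is a diffeomorphism. Then an $H$-invariant distribution section has a restriction to $\Sigma$, which determines it and depends continuously on it. Restriction commutes with any symmetry that normalizes $H$ and preserves $\Sigma$.

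Put $m=n-1$. Let $N_0\subset N$ consist of the matrices that differ from the identity only in the first column and last row. Let
$$\Sigma=\{z=0,\ x_2=\dots=x_m=0\}\subset O,$$
with coordinates $(x_1,v)$. Then $N_0\times\Sigma\to O$ is a diffeomorphism. The group $M=\mathrm{SL}(n-2)$, acting on the coordinates $2,\dots,m$, normalizes $N_0$ and fixes $\Sigma$ pointwise.

Let $\Delta_i$ and $C_i$ be the determinant and the adjugate of the upper left $i\times i$ block of $r$. Writing $C_ix=C_i(x_1,\dots,x_i)^{\mathsf T}$, put
$$\Theta_i=\sum_{b\le i}x_b(C_ix)_b,\qquad\Gamma_i=x_{i+1}\Delta_i-\sum_{b\le i}r_{i+1,b}(C_ix)_b.$$

**Lemma 3.** *Let $n\ge3$ and let $\mu$ have type $\lambda$. On each component of $O$,*
$$T_\mu=\sum_{i=1}^{m}(b_i\Delta_i+c_i\Theta_i),\qquad (x_1\partial_{x_1}+i+1)c_i=\partial_vb_i, \tag{3.1}$$
*where $b_i,c_i$ are distributions in $(x_1,v)$. If the $i$-th summand is non-zero, it has a weight $\nu\equiv\lambda\bmod(1,\dots,1)$ with*
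$$(\nu_2,\dots,\nu_{n-1})=(\underbrace{1,\dots,1}_{i-1},-1,\dots,-1). \tag{3.2}$$

*Proof.* In the charts, the last row of $N$ acts by translations of $z$, and $g\in\mathrm{GL}^+(m)$ acts by
$$(g^*T)(z,v,x,r)=(\det g)^{-1}\,T(g^{-\mathsf T}z,v,gx,grg^{\mathsf T}).$$
So the $3m-1$ sections $\Delta_i,\Theta_i$ ($1\le i\le m$) and $\Gamma_i$ ($1\le i<m$) are $N$-invariant. On $\Sigma$ they are non-zero multiples of minors with distinct torus weights. Hence they are linearly independent there.

The minors of order $d$ span an irreducible $\mathrm{GL}(m)$-module, with partition $(2^d)$ up to duality. By the branching rule, its restriction to $\mathrm{GL}(m-1)$ has three components if $0<d<m$, and one otherwise. So the $(N\cap M)$-fixed subspace of $\mathcal M$ over $\Sigma$ has dimension $3m-1$. Since $T_\mu|_\Sigma$ takes values in this subspace,
$$T_\mu=\sum(b_i\Delta_i+c_i\Theta_i)+\sum d_i\Gamma_i$$
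with coefficients depending on $(x_1,v)$.

The torus in the coordinates $2,\dots,m$ acts on these $2m-1$ summands by distinct characters. The character is (3.2) for $b_i\Delta_i+c_i\Theta_i$. For $d_i\Gamma_i$ it is $(1,\dots,1,0,-1,\dots,-1)$, with $\nu_{i+1}=0$. Hence each non-zero summand has a weight $\nu\equiv\lambda$ and satisfies (2.5) separately.

For any $d=d(x_1,v)$, direct differentiation gives
$$\sum_{b\le i}D_b\big(d\,(C_ix)_b\big)=(x_1\partial_{x_1}d+id)\,\Delta_i+(\partial_vd)\,\Theta_i. \tag{3.3}$$

For $T=d_i\Gamma_i$, equation (2.5) with $a=i+1$ says that $-2d_i\Delta_i$ equals (3.3) with $d=d_i$. Thus $x_1\partial_{x_1}d_i=-(i+2)d_i$. If $d_i\ne0$, this gives $\nu_1=-i-1<0=\nu_{i+1}$, contrary to dominance. So $d_i=0$.

For $T=b_i\Delta_i+c_i\Theta_i$, contract (2.5) with $x_a$:
$$x_aT_{x_a}+r_{ab}T^{ab}=D_b(x_aT^{ab}).$$
Up to sign, $\Theta_i$ is the determinant of the $i\times i$ block of $r$ bordered by $x$. It is therefore unchanged by $r\mapsto r+xy^{\mathsf T}+yx^{\mathsf T}$, so $x_a\Theta_i^{ab}=0$. Hence the right side is (3.3) with $d=b_i$. The left side is
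$$(x_1\partial_{x_1}+i)b_i\,\Delta_i+(x_1\partial_{x_1}+i+1)c_i\,\Theta_i.$$
Comparing the two sides proves (3.1). ∎

Put $A_s=\operatorname{diag}(s,1,\dots,1)$ for $s>0$, and $I=[-1,1]$.

**Lemma 4.** *Let $n\ge2$, and let $\mu$ be a continuous valuation on $\mathcal D$ with $T_\mu=0$ on $O$. Then $\mu(A_sK)-\mu(K)$ depends only on $\pi_{n-1}K$.*

*Proof.* Let $L\in\mathcal D^{n-1}$ have interior points. Let $f,g$ be concave functions on $\mathbb R^{n-1}$, positive at $0$ if $\mathcal D=\mathcal K_0^n$. For large $R$ put
$$U(L,f)=\{(x',x_n):x'\in L,\ -R\le x_n\le f(x')\},$$
$$D(L;f,g)=\mu(U(L,f))-\mu(U(L,g)).$$
By (F3), $D$ is independent of $R$. Let $H=\{x_1=0\}\subset\mathbb R^{n-1}$. In (a) and (b) we may assume $f\le g$, by comparing both functions with $\min(f,g)$.

*(a) If $f=g$ on $H$, then $D(L;f,g)=0$.*

By continuity we may replace $f$ by $\min(f+\varepsilon,g)$, so that $f=g$ near $L\cap H$. Again by continuity, we may replace both functions on $L$ by their minima with the concave function $c\operatorname{dist}(\cdot,\partial L)-R$, where $c$ is large.

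The two bodies now coincide near $H\times\mathbb R$ and near $\partial L\times\mathbb R$. The difference of their normal cycles is therefore a cycle with compact support in $O$. It bounds there, since the components of $O$ are convex. Lemma 2 applies.

*(b) If $L$ and $L'$ agree in a slab $|x_1|<\varepsilon$, then $D(L;f,g)=D(L';f,g)$.*

By (a) we may replace $g$ by $\tilde g=g-c|x_1|$ and $f$ by $\tilde f=\min(f,\tilde g)$. For large $c$ we have $\tilde f=\tilde g$ on the part of $L\cup L'$ outside the slab. Now apply (F3).

*(c) If $L$ misses $H$, or $\operatorname{int}L$ meets $H$, then $D(A_sL;f,g)=D(L;f,g)$.*

The first case follows from (b). In the second case, choose $o\in H\cap\operatorname{int}L$ and put $L_0=L\cap A_sL$. The bodies $L\cap(o+(1+\varepsilon)(L_0-o))$ agree with $L$ in a slab and tend to $L_0$. So $D(L;f,g)=D(L_0;f,g)$. The same argument applies to $A_sL$.

By (a) and (c), $D(A_sL;f\circ A_s^{-1},1)=D(L;f,1)$. Now take a full-dimensional polytope $K\in\mathcal D$ whose projection $L=\pi_{n-1}K$ is as in (c). Let $f$ be its upper boundary function, extended as a minimum of affine functions. By (F3), $\mu(K)-\mu(L\times I)$ is the sum of $D(L;f,1)$ and the analogous term for the lower boundary. So it is unchanged by $A_s$. Such polytopes are dense. Hence for all $K$,
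$$\mu(A_sK)-\mu(K)=\mu\big(A_s(\pi_{n-1}K\times I)\big)-\mu(\pi_{n-1}K\times I).\qquad∎$$

**Lemma 5.** *Let $n\geq2$, and let $\mu$ be a continuous valuation on $\mathcal D$ with $T_\mu=0$ on $O$.*

1. *If $\mu$ has a weight $\nu$ with $\nu_1\ne0$ and $\nu_n\ne0$, then $\mu=0$.*
2. *If $\mu$ has type $\lambda\ne0$, then $\mu=\mu'+\mu''$ with both terms of type $\lambda$. Here $\mu'$ depends only on $\pi_{n-1}K$ and has weight $(\lambda_i-\lambda_n)_i$, while $\mu''$ has weight $(\lambda_i-\lambda_1)_i$. Their degrees satisfy $d'>0>d''$. If $\mathcal D=\mathcal K^n$, then $\mu''=0$.*

*Proof.* By Lemma 4, $\mu_s=\mu\circ A_s-\mu$ is invariant under rescaling of $x_n$. In case 1 we have $\mu_2=(2^{\nu_1}-1)\mu$, which proves the claim.

In case 2, $\mu_s$ has type $\lambda$, and hence weight $(\lambda_i-\lambda_n)_i$. Put $d=\lambda_1-\lambda_n>0$. Since $A_s$ and $A_2$ commute, $(2^d-1)\mu_s=(s^d-1)\mu_2$. Set $\mu'=\mu_2/(2^d-1)$. Then $\mu''=\mu-\mu'$ is invariant under all $A_s$, so it has the stated weight. On $\mathcal K^n$, the function $\mu''(tK)=t^{d''}\mu''(K)$ stays bounded as $t\to0$, so $\mu''=0$. ∎

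## 4. Proof of Theorem C

Let $\varphi_0\in W_\lambda^*$ be a lowest weight vector. It is $N$-fixed, has weight $-\lambda$, and its orbit spans $W_\lambda^*$. If $Z$ is a continuous equivariant valuation with values in $W_\lambda$, then $\varphi_0\circ Z$ has type $\lambda$.

**Existence.** The integrand in (1.1) is homogeneous of degree $-n$ on $V^*\setminus\{0\}$ and transforms equivariantly. So its integral is $\mathrm{SL}(n)$-equivariant. The integrand is also a combination of minors of $D^2h$. Thus (1.1) is the integral over $\mathrm{nc}(K)$ of a smooth form on $\{\langle x,u\rangle>0\}$, and it defines a continuous valuation on $\mathcal K_0^n$.

In the chart $\xi_n=1$, the integrand of $\varphi_0\circ Z_{p,k,q}$ is $g(v)x_1^p\Delta_k$, where $g(v)=v^{k-n-q}$. The linearization of $x_1^p\Delta_k$ is the symmetric operator $f\mapsto\partial_a(x_1^pC_k^{ab}\partial_bf)$. Integration by parts gives
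$$T=(p+k+1)\,g'(v)\,x_1^p\Delta_k+g''(v)\,x_1^p\Theta_k\neq0.$$
So $Z_{p,k,q}$ is not constant. The $\varphi_0$-coordinates of the non-constant valuations in Theorem C have the following weights.

| Valuation | Weight |
|---|---|
| $\int_Kx^p$ | $(p+1,1,\dots,1)$ |
| $\int_{K^*}\xi^q$ | $(-1,\dots,-1,-1-q)$ |
| $Z_{p,k,q}$ | $(p+1,1,\dots,1,-1,\dots,-1,-1-q)$, with $k$ positive entries |

These weights are distinct and non-zero, which gives linear independence.

**Completeness.** Let $Z$ be a continuous equivariant valuation. The $W_\lambda$-valued distribution $T_Z$ is equivariant on the connected homogeneous space $\{\langle x,u\rangle>0\}$. It is therefore real analytic.

Let $\mathcal R(Z)$ be the restriction of $T_{\varphi_0\circ Z}$ to the component $x_1>0$, $\xi_n=1$ of $O$. If $\mathcal R(Z)=0$, then $T_Z=0$ by analyticity and irreducibility. By Lemma 2, $Z$ is then constant, and hence zero unless $\lambda=0$.

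Consider the $i$-th summand in (3.1), of weight $\nu$. Its behaviour under $A_s$ and under dilations forces
$$b_i=\beta\,x_1^{\nu_1-1}v^{\nu_n-n+i},\qquad c_i=\gamma\,x_1^{\nu_1-1}v^{\nu_n-n+i-1},$$
with constants $\beta,\gamma$. The equation in (3.1) becomes
$$(\nu_1+i)\gamma=(\nu_n-n+i)\beta.$$
This relation is non-trivial, since dominance gives $\nu_1\ge1$ if $i\ge2$, and $\nu_n\le-1$ if $i=1$. So each dominant $\nu\equiv\lambda$ satisfying (3.2) contributes at most one line.

Different such $\nu$ have different degrees, and the image of $\mathcal R$ is invariant under dilations. Hence that image is a sum of some of these lines.

The dominant integral weights satisfying (3.2) are those in the table, together with
$$(0,-1,\dots,-1,\nu_n)\qquad\text{and}\qquad(\nu_1,1,\dots,1,0).$$

In the first case $i=1$, and a non-zero solution has $\beta\ne0$. Its coefficient $b_1$ is unbounded as $x_1\to0$ with $v$ fixed. This contradicts the smoothness of $T_Z$.

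In the second case $\lambda\ne0$, so $\mathcal R$ is injective. A non-zero $Z$ mapping into this line is therefore homogeneous of degree $\sum\nu_i$. The valuation $K\mapsto Z(K^*)$ has the opposite degree. It is equivariant for $W_\lambda$ twisted by $g\mapsto g^{-\mathsf T}$, which is isomorphic to $W_\lambda^*$. It thus realizes the weight $(-\nu_n,\dots,-\nu_1)$, which we have just excluded. ∎

## 5. Vanishing of widths

An *even Lipschitz family* is a function $w:\mathcal D\times W_\lambda^*\to\mathbb R$ with the following properties.

* Each $w(\cdot,\varphi)$ is a continuous valuation.
* $w(gK,g\varphi)=w(K,\varphi)$ for $g\in\mathrm{SL}(n)$.
* $w(K,c\varphi)=|c|\,w(K,\varphi)$ for $c\in\mathbb R$.
* $w(K,\cdot)$ is Lipschitz, uniformly for $K$ in compact subsets of $\mathcal D$.

The main example is the width $w(K,\varphi)=h_{\Phi K}(\varphi)+h_{\Phi K}(-\varphi)$ of an affine Minkowski valuation.

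**Proposition 6.** *Suppose $a_k>0$ for some $2\le k\le n-2$. Then $w(\cdot,\varphi_0)=0$ for every even Lipschitz family.*

*Proof.* We use induction on $n\ge4$. The valuation $\mu=w(\cdot,\varphi_0)$ has type $\lambda$.

### Step 1: $T_\mu=0$ on $O$

Let $Y$ be the span of $M\varphi_0$. By hypothesis it is a non-trivial absolutely irreducible $M$-module. The group $N_0$ fixes it pointwise.

Fix a test function on a component of $\Sigma$. For $\varphi\in Y$, let $F(\varphi)$ be its pairing with $T_{w(\cdot,\varphi)}|_\Sigma$. Then $F$ maps $Y$ to the finite-dimensional space of combinations of minors. It is Lipschitz, even and $M$-equivariant, and $F(0)=0$.

At a point of differentiability, the $M$-orbit of $DF(\varphi)$ is bounded by the Lipschitz constant. Unipotent one-parameter subgroups act polynomially and generate $M$. So $DF(\varphi)$ is $M$-equivariant.

Decompose the target into irreducible summands. A component of $F$ in a summand not isomorphic to $Y$ has derivative zero almost everywhere. A component in a copy of $Y$ has derivative $c(\varphi)\,\mathrm{id}$. For such a component and any index $i$, choose $j\ne i$. Then, as distributions,
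$$\partial_ic=\partial_i\partial_jF_j=\partial_j\partial_iF_j=0.$$
Thus $F$ is linear. Being even, it vanishes. This proves Step 1.

Write $\mu=\mu'+\mu''$ as in Lemma 5. Steps 2–4 show that $\mu'=0$. For this purpose replace $w$ by the even Lipschitz family
$$\frac{w(2K,\varphi)-2^{d''}w(K,\varphi)}{2^{d'}-2^{d''}}.$$
We may then assume $\mu=\mu'$. Normalize $\lambda_n=0$.

### Step 2: reduction to $\lambda=p\omega_1+a\omega_{n-2}$

Suppose $a_k>0$ for some $2\le k\le n-3$. Restrict $\varphi$ to the span of $\mathrm{SL}(n-1)\varphi_0$, and apply the induction hypothesis to $w(L\times I,\varphi)$. This gives $\mu(L\times I)=0$, so $\mu=0$.

We may therefore put $k=n-2$ and assume that $a=a_k>0$ and $a_2=\dots=a_{k-1}=0$. The valuation $L\mapsto\mu(L\times I)$ on $\mathcal D^{n-1}$ has weight $(\lambda_1,\dots,\lambda_{n-1})$.

If $\lambda_{n-1}>0$, then $\lambda_2\ge2$. By Lemma 3 the distribution of this valuation vanishes on $O^{n-1}$. By Lemma 5(1) the valuation is zero.

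It remains to treat $\lambda=p\omega_1+a\omega_k$. The group $\mathrm{SL}(2)$ acting on the last two coordinates now fixes $\varphi_0$, and hence $\mu$. So $\mu$ factors through the projection along $e_{n-1}$ as well as the projection along $e_n$. Therefore
$$\mu=\alpha\circ\pi_k,$$
where $\alpha$ is a continuous valuation on $\mathcal D^k$ of weight $(p+a,a,\dots,a)$. By Lemma 5(1), it suffices to prove that $T_\alpha=0$ on $O^k$.

Write $\eta=(\eta_1,\eta_2)=(\xi_{k+1},\xi_{k+2})$. By (2.3), $T_\mu$ is supported in $\{\eta=0\}$.

### Step 3: differentiation in $\varphi$

The space $W_\lambda^*$ is a quotient of $(V^*)^{\otimes p}\otimes(\Lambda^kV^*)^{\otimes a}$. Let $\varphi_t$ be the image of $dx_1^{\otimes p}\otimes\sigma_t^{\otimes a}$, where
$$\sigma_t=dx_1\wedge\dots\wedge dx_{k-2}\wedge(dx_{k-1}\wedge dx_k+t\,dx_{k+1}\wedge dx_{k+2}).$$
For $t=0$ this is the lowest weight vector. With $E_{ij}$ the matrix units, put
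$$X_b=E_{k+b,k-1},\qquad Y_b=E_{k,k+b}\qquad(b=1,2).$$
Both $dx_1$ and $\sigma_t$, and hence $\varphi_t$, are annihilated by
$$\mathfrak{sl}(2),\qquad E_{ij}\ \ (i>j,\ j\le k-2),\qquad E_{k,k-1},\qquad X_1-tY_2,\qquad X_2+tY_1.$$

By the Lipschitz property, the valuations $\rho_t=(w(\cdot,\varphi_t)-\mu)/t$ are locally uniformly bounded for $0<t\le1$. So $T_{\rho_t}$ converges to a distribution section $T'$ along a sequence $t\to0$.

Write $\mathcal L_XT=\frac d{ds}\big|_0\exp(sX)^*T$. Then $T'$ is annihilated by the first three entries of the list above, and
$$\mathcal L_{X_1}T'=\mathcal L_{Y_2}T_\mu,\qquad\mathcal L_{X_2}T'=-\mathcal L_{Y_1}T_\mu. \tag{5.1}$$

Work in a chart $\xi_k=\epsilon\in\{\pm1\}$, with $z=(z',\eta)$. We claim that
$$T'=\sum_jc_j(x_1,v)\,S_j\qquad\text{on }\{x_1\ne0,\ \eta\ne0\}, \tag{5.2}$$
where the sum is finite, the $c_j$ are distributions, and the sections $S_j$ are smooth on all of $\{x_1\ne0\}$.

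Let $N_1$ be the group whose Lie algebra is spanned by the $E_{i1}$ ($i>1$) and the $E_{kj}$ ($j<k$). It preserves $x_1,v,\eta$. It preserves $T'$ on $\{\eta\ne0\}$; for $k=2$ this uses (5.1) and the support of $T_\mu$. On $\{x_1\neq0\}$ it acts freely, with the global slice
$$\{z'=0,\ x_i=0\text{ for }i\ne1,k\}.$$
The slice has coordinates $(x_1,v,\eta)$. The group $\mathrm{SL}(2)$ normalizes $N_1$ and acts on the slice through $\eta$.

An $\mathrm{SL}(2)$-equivariant distribution on $\mathbb R^2\setminus\{0\}$, with values in a finite-dimensional module, is smooth and determined by its value at one point. That value is fixed by a unipotent subgroup, so it is a sum of highest weight vectors. Hence these distributions form a finite-dimensional space of polynomial maps in $\eta$. Extending a basis of this space $N_1$-invariantly from the slice gives (5.2).

### Step 4: $T_\alpha=0$ on $O^k$

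Take an ellipsoid $K\in\mathcal D^n$, a test function $\psi$ supported near $0$, and a test function $\theta(z')$. Assume that
$$x_1=\partial_1h_K(\xi)+y_1\ne0\qquad\text{for }z'\in\operatorname{supp}\theta,\ \eta=0,\ y\in\operatorname{supp}\psi.$$
Every ellipsoid in $\mathcal D^k$ is the projection of an ellipsoid in $\mathcal D^n$. So by local determination it suffices to show that $\langle T_\alpha,\theta\rangle_{\pi_kK,\pi_{k*}\psi}=0$.

Choose $\chi\in C_c^\infty(\mathbb R^2)$ equal to $1$ on the unit disc and supported in the disc of radius $2$. For small $\delta>0$ put $\chi_\delta(\eta)=\chi(\eta/\delta)$ and $H=\theta\chi_\delta^2$. We compute
$$I_\delta=\langle\mathcal L_{X_2}T',H\eta_1\rangle_{K,\psi}-\langle\mathcal L_{X_1}T',H\eta_2\rangle_{K,\psi}$$
in two ways.

*First computation.* Apply (2.3) with $\pi=\pi_k\exp(sY_b)$. For $|s|<\delta$ we have $(H\eta_b)\circ\pi^{\mathsf T}=\epsilon s\theta$. Differentiating at $s=0$ and using (5.1), we obtain
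$$I_\delta=-2\epsilon\,\langle T_\alpha,\theta\rangle_{\pi_kK,\pi_{k*}\psi}. \tag{5.3}$$
This does not depend on $\delta$. It remains to show that $I_\delta\to0$.

*Second computation.* For a section $T$, consider the vector field
$$J^a=\eta_1T^{a,k+2}-\eta_2T^{a,k+1},$$
evaluated on the 2-jet of $h_{K+y}$ at $z$. For a smooth vector field $U(y,z)$ with compact support in $z$, put
$$\mathcal J(U)=\iint\psi(y)\,J\cdot U\,dz\,dy.$$
This is continuous in the distribution $T$.

First let $T=T_\rho$ with $\rho$ smooth. By (2.4),
$$Q_{K+y}(F\eta_1,G\eta_2)-Q_{K+y}(F\eta_2,G\eta_1)=\int J\cdot(F\nabla G-G\nabla F)\,dz. \tag{5.4}$$
The generator $X_b$ acts on support functions as $\eta_b\partial_{k-1}$. With $\zeta=\partial_{k-1}h_K+y_{k-1}$, the chain rule gives
$$\langle\mathcal L_{X_b}T,f\rangle_{K,\psi}=\int\psi(y)\,Q_{K+y}(f,\zeta\eta_b)\,dy+\langle T,\eta_b\partial_{k-1}f\rangle_{K,\psi}.$$
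In the combination defining $I_\delta$, the last terms cancel. By (5.4), what remains is $\mathcal J(H\nabla\zeta-\zeta\nabla H)$. By density this identity also holds for $T'$. With $\mathcal J$ now formed from $T'$,
$$I_\delta=\mathcal J\big(\chi_\delta^2(\theta\nabla\zeta-\zeta\nabla\theta)\big)-\mathcal J\big(\zeta\theta\,\nabla(\chi_\delta^2)\big). \tag{5.5}$$

The second term involves only $\delta\le|\eta|\le2\delta$, where (5.2) applies. For fixed $z$, the map $y\mapsto(x_1,v)$ is a submersion, since $\xi_k\ne0$ and $k\neq1$. So integration in $y$ turns the distributions $c_j$ into functions of $z$ that are smooth across $\eta=0$. Also $|\eta|\,|\nabla(\chi_\delta^2)|$ is bounded. Hence the second term is $O(\delta^2)$.

For the first term, it suffices to prove that
$$\mathcal J(\chi_\delta^2F\,\nabla G)\to0\qquad(\delta\to0) \tag{5.6}$$
for all $F\in C_c^\infty(\mathbb R^{n-1})$, $G\in C^\infty(\mathbb R^{n-1})$ and all admissible $\psi$. (The factor $y_{k-1}$ is absorbed in $\psi$.) Every such $F$ is a difference of squares of test functions, so assume $F=\kappa^2$.

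For $\ell>0$ put $F_\pm=\kappa\chi_\delta e^{\pm i\ell G}$. Then
$$F_-\nabla F_+-F_+\nabla F_-=2i\ell\,\kappa^2\chi_\delta^2\,\nabla G. \tag{5.7}$$

Let $f$ be the real or imaginary part of $F_\pm\eta_b$. The function $\chi_\delta\eta_b$ is $O(\delta)$, its gradient is $O(1)$, and its Hessian is $O(\delta^{-1})$. So for a vector $c$ with $\eta$-component $c''$,
$$|D^2f(c,c)|\le C\delta^{-1}|c''|^2+C_\ell|c||c''|+C_\ell\delta|c|^2\le C'\big(\delta^{-1}|c''|^2+|c|^2\big).$$
The last inequality holds for $\delta\le\delta(\ell)$, with $C'$ **independent of $\ell$**.

Compare this with the smooth support function
$$h_\delta(\xi)=\sqrt{|\eta|^2+\delta^2|\xi|^2}+|\xi|.$$
Substituting $\eta=\delta\tilde\eta$ shows that on $\operatorname{supp}f$,
$$D^2h_\delta(c,c)\ge c_0\big(\delta^{-1}|c''|^2+|c|^2\big),$$
with $c_0>0$ independent of $\ell$ and $\delta$. So $f+C''h_\delta$ is a support function for a fixed constant $C''$. Therefore $\|f\|_*$ is bounded independently of $\ell$, for $\delta\le\delta(\ell)$.

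For smooth $\rho$, formulas (2.6), (5.4) and (5.7) now give
$$2\ell\,\big|\mathcal J(\chi_\delta^2\kappa^2\nabla G)\big|\le C\|\rho\|_R\qquad(\delta\le\delta(\ell)),$$
where $\mathcal J$ is formed from $T_\rho$. The constants $C,R$ are independent of $\rho,\ell,\delta$.

By density, this bound holds for each $\rho_t$. (If $\mathcal D=\mathcal K_0^n$, use the extensions $(\rho_t)_\varepsilon$ with one fixed $\varepsilon$.) Their norms are bounded, so for $T'$ we get
$$\limsup_{\delta\to0}\big|\mathcal J(\chi_\delta^2\kappa^2\nabla G)\big|\le C/\ell$$
for every $\ell$. This proves (5.6). Hence (5.3) vanishes, and $\mu'=0$.

### Step 5: conclusion

Return to the original family. We have shown that $\mu=\mu''$ is homogeneous of negative degree. On $\mathcal K^n$ this gives $\mu=0$.

On $\mathcal K_0^n$, consider $w^\circ(K,\varphi)=w(K^*,\varphi)$. This is an even Lipschitz family for the representation twisted by $g\mapsto g^{-\mathsf T}$. Twisting reverses the order of the $a_k$, so Steps 1–4 apply to $w^\circ$. Its lowest weight coordinate is therefore homogeneous of negative degree.

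On the other hand, the new lowest weight vector is a multiple of $g\varphi_0$ for some $g\in\mathrm{SL}(n)$. So that coordinate is a non-zero multiple of $K\mapsto\mu(g^{-1}K^*)$, which is homogeneous of positive degree. Hence $\mu=0$. ∎

## 6. Proofs of Theorems A and B

**Existence.** We recall the construction of [HW]. Let $\lambda=p\omega_1+q\omega_{n-1}$, and let $[x^p\otimes u^q]$ denote the component of $x^p\otimes u^q$ in $W_\lambda$. Then
$$h_{\Phi K}(\varphi)=\int_{\partial K}\big|\varphi([x^p\otimes u^q])\big|\,\langle x,u\rangle^{1-q}\,d\mathcal H^{n-1}(x),$$
with $u$ the outer unit normal at $x$, defines an affine Minkowski valuation on $\mathcal K_0^n$. It is not point-valued, because $\varphi_0([x^p\otimes u^q])=x_1^pu_n^q$ up to scale.

For $q=1$, this is the integral of a continuous function on $P$ against the support measure of order $n-1$. That measure is a weakly continuous valuation [S, §4.2], so $\Phi$ extends to $\mathcal K^n$. For $\lambda=p\omega_1$, use $h_{\Phi K}(\varphi)=\int_K|\varphi(x^p)|\,dx$ on $\mathcal K^n$.

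The remaining examples in Theorem B are $K\mapsto\{Z_{p,k,q}(K)\}$.

**Necessity in Theorem B.** Suppose $\Phi$ is not point-valued, and let $w$ be its width. Each $w(K,\cdot)$ is a seminorm, and the orbit of $\varphi_0$ spans $W_\lambda^*$. So $w(\cdot,\varphi_0)\ne0$. Proposition 6 gives $a_2=\dots=a_{n-2}=0$. This argument also applies on $\mathcal K^n$. The point-valued case follows from Theorem C. ∎

**Necessity in Theorem A.** If $\Phi=\{Z\}$ is point-valued, put $\mu=\varphi_0\circ Z$. Otherwise put $\mu=w(\cdot,\varphi_0)$. In both cases $\mu\neq0$ has type $\lambda$.

Some body $K$ disjoint from $\{x_1=0\}$ has $\mu(K)\ne0$. Otherwise $\mu$ would vanish on the bodies in both closed half-spaces by continuity, and then everywhere.

For $r\ge1$ let $t_r=\operatorname{diag}(1,r,1,\dots,1,r^{-1})$. Cut $t_rK$ by the hyperplanes $x_2=jx_1$, $j\in\mathbb Z$. There are $O(r)$ pieces and cross-sections. Each is moved into a fixed ball by a shear $x_2\mapsto x_2-jx_1$, which belongs to $N$. Thus
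$$r^{\lambda_2-\lambda_n}|\mu(K)|=|\mu(t_rK)|=O(r).$$
So $a_2+\dots+a_{n-1}\le1$. It remains to exclude $\lambda=p\omega_1+\omega_k$ with $2\le k\le n-2$.

If $\Phi$ is not point-valued, Proposition 6 does this. Let $\Phi=\{Z\}$. Since $a_k=1$ is incompatible with (3.2), Lemma 3 gives $T_\mu=0$ on $O$. By Lemma 5(2) and (2.3), $T_\mu$ is supported in $\{u_n=0\}$.

Finitely many elements of the orbit of $\varphi_0$ span $W_\lambda^*$. So the support of $T_Z$ lies over a finite union of great subspheres. It is also $\mathrm{SL}(n)$-invariant, and hence empty. By Lemma 2, $Z$ is constant, so $Z=0$, a contradiction. ∎

**The theorem of Henkel and Wannerer.** Suppose in addition that $\Phi$ is translation-invariant. Cut $\operatorname{diag}(r,1,\dots,1,r^{-1})K$ along the hyperplanes $x_1\in\mathbb Z$, and translate the pieces into a fixed ball. As above, this gives $\lambda_1-\lambda_n\le1$. Among the weights of Theorem A, only $0$, $\omega_1$ and $\omega_{n-1}$ satisfy this inequality.
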